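\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[A short proof of solvability with Morrey drift]
{A short proof of solvability for fully nonlinear elliptic equations with Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's interior Morrey estimates and existence theorems for fully nonlinear elliptic equations whose principal part is almost VMO and whose drift is small in a Morrey class containing $L_d$. The drift is absorbed in $L_p$, one ball at a time. The Morrey estimate of the Hessian then follows from a H\"older estimate of the solution, and a single growth lemma gives both the maximum estimate and the continuity at the boundary. We quote results only for equations with zero or bounded drift, and one of the original assumptions is not needed.
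\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\bS$ be the space of symmetric $d\times d$ matrices. The subject of this note is the equation
\begin{equation}\label{eq:H}
H[u](x):=H(u(x),Du(x),D^2u(x),x)=0
\end{equation}
in a bounded domain of $\bR^d$. The arguments of $H$ are $\sfu'=(\sfu'_0,[\sfu'])\in\bR\times\bR^d$, $\sfu''\in\bS$, and $x\in\bR^d$. We allow $H$ to grow in the gradient like $\gb(x)|Du|$, where $\gb$ may be as singular as $c/|x|$ with small $c$. Krylov \cite{Kr21} proved that the Dirichlet problem for \eqref{eq:H} has a solution whose Hessian is locally in a Morrey class. Smallness is necessary, since $1-|x|^2$ solves $\Delta u-d|x|^{-2}x^iD_iu=0$.

The proof in \cite{Kr21}, which is the only one we know, treats the drift as a perturbation in Morrey norms. This takes Adams's embedding theorem, an interpolation inequality in Morrey spaces, three iterations over nested balls, and an extra assumption on the equation which permits the use of cut-off functions. Existence is obtained by two successive approximations. They rest on an Aleksandrov estimate for Morrey drift, proved by probabilistic means in \cite{Kr21a}, and on a boundary estimate whose proof is deferred \cite[Lemma 3.3]{Kr21}.

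We start from the same theorems on equations with zero or bounded drift and use none of the tools just listed. Our argument has three parts.

(1) A Fefferman--Phong inequality makes the drift a small perturbation in $W^2_p$ on each ball. This gives a Caccioppoli-type estimate, which bounds $D^2u$ on a ball by the oscillation of $u$ on the doubled ball.

(2) The Morrey estimate of $D^2u$ is thereby reduced to a H\"older estimate of $u$, which follows from one comparison. No property of Morrey spaces is used beyond their definition.

(3) The same inequality yields a growth lemma. This lemma and the Caccioppoli-type estimate give a solution in $W^2_{p,\loc}$ after one approximation. Its Morrey regularity is supplied by (2).

Each of these devices has a precedent, and our contribution is the way they are combined. The inequality in (1) is due to Fefferman \cite{Fe} for $p=2$ and to Chiarenza and Frasca \cite{CF} in general; we include a dyadic proof in the manner of \cite{Pe}. The closest earlier works, besides \cite{Kr21}, are \cite{Kr22} and \cite{DK}. In \cite{Kr22} Krylov uses this inequality to solve \emph{linear} equations with Morrey drift in Sobolev spaces. In \cite{DK} Dong and Krylov derive an Aleksandrov estimate from an auxiliary Pucci equation, and Lemma \ref{lem:w} is their argument carried out in $L_p$. The absorption in Lemma \ref{lem:cacc} is Simon's \cite{Si}. The comparison in (2) goes back to Caffarelli \cite{Ca} and also occurs in \cite[Lemma 4.1]{Kr21}. The growth lemma follows Krylov and Safonov \cite{KS}, with a barrier used as in \cite{CC} and the covering argument of \cite{IS}. The truncation of $H$ and the identification of the limit are taken, in condensed form, from \cite[Section 5]{Kr21}; see also \cite{CCKS}.

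Section \ref{sec:main} states the theorems. Section \ref{sec:aux} lists what we quote and proves the inequality in (1). The estimates are proved in Section \ref{sec:int} and the existence in Section \ref{sec:ex}.

Our notation is the following. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. A ball $B$ has radius $r_B$, and $cB$ is the concentric ball of radius $cr_B$. The indicator of a set $\Gamma$ is $I_\Gamma$, and $f_\Gamma$ is the mean of $f$ over $\Gamma$. Put
\[
\|f\|_{p,\Gamma}=\big((|f|^p)_\Gamma\big)^{1/p},\qquad
[u]_B=r_B^2\|D^2u\|_{p,B}+r_B\|Du\|_{p,B}.
\]
We always have $p>d/2$. Hence functions in $W^2_p(B)$ are continuous in $\bar B$, and
\begin{equation}\label{eq:mono}
r_{B'}^2\|f\|_{p,B'}\le r_B^2\|f\|_{p,B}\quad\text{if }B'\subset B.
\end{equation}
For $0<\mu\le d/p$ the Morrey space $E_{p,\mu}(\Omega)$ is defined by the norm
\[
\|f\|_{E_{p,\mu}(\Omega)}=\sup_{r>0,\,x\in\Omega}r^\mu\|fI_\Omega\|_{p,B_r(x)},
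\]
and $u\in E^2_{p,\mu}(\Omega)$ means that $u,Du,D^2u\in E_{p,\mu}(\Omega)$. Differential equations and inequalities hold almost everywhere.

\section{Main results}\label{sec:main}

Fix $\delta,R_0\in(0,1]$, $K_0\ge0$, and measurable functions $\gb,K\ge0$ on $\bR^d$. Let $\bS_\delta$ consist of the matrices in $\bS$ with eigenvalues in $[\delta,\delta^{-1}]$. We call a function on $\bS$ \emph{elliptic} if it is Lipschitz continuous and its gradient lies in $\bS_\delta$ wherever it exists. As in \cite{Kr21}, $d_0=d_0(d,\delta)\in(d/2,d)$ is the exponent from \cite{Kr20}. The parameters $\hat\theta,\theta,\hat b,q$ below are specified in the theorems.

\begin{assumption}\label{as:G}
We have $H=F(\sfu'',x)+G(\sfu',\sfu'',x)$ with measurable $F$ and $G$, and
\[
|G(\sfu',\sfu'',x)|\le\hat\theta|\sfu''|+K_0|\sfu'_0|+\gb(x)|[\sfu']|+K(x).
\]
\end{assumption}

\begin{assumption}\label{as:F}
For each $x$ the function $F(\cdot,x)$ is elliptic and $F(0,x)=0$. To each ball $B$ with $r_B\le R_0$ there corresponds a convex elliptic function $\bar F$ such that $\bar F(0)=0$ and
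\[
\int_B\sup_{\tau>0}\tau^{-1}|F(\tau\sfu'',x)-\bar F(\tau\sfu'')|\,dx\le\theta|B|\quad\text{whenever }|\sfu''|=1.
\]
\end{assumption}

\begin{assumption}\label{as:b}
If $r_B\le R_0$, then $\|\gb\|_{q,B}\le\hat b/r_B$.
\end{assumption}

Both theorems also cover the case $\gb\le K_0$. There $q$ does not enter the hypotheses, and we set $q=2p$.

\begin{theorem}\label{th:est}
Let $d_0<p<q<\infty$ and $0<\alpha<\mu\le d/p$. There exist $\theta=\theta(\alpha,d,\delta,p)>0$ and $\hat\theta,\hat b>0$, depending only on $\alpha,\mu,d,\delta,p,q$, with the following property. Let Assumptions \ref{as:G} and \ref{as:F} hold, and suppose that either

{\rm(a)} $\mu>1$ and Assumption \ref{as:b} holds, or

{\rm(b)} $\gb\le K_0$.

\noindent Let $\rho\le1$, $K\in E_{p,\mu}(B_\rho)$, and let $u\in W^2_{p,\loc}(B_\rho)\cap C(\bar B_\rho)$ solve \eqref{eq:H} in $B_\rho$. Then $u\in E^2_{p,\mu}(B_{\rho/3})$ and
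\begin{equation}\label{eq:est}
\|D^2u\|_{E_{p,\mu}(B_{\rho/3})}\le N\rho^{\mu-2}\sup_{B_\rho}|u|+N\|K\|_{E_{p,\mu}(B_\rho)},
\end{equation}
where $N$ depends only on $K_0,R_0,\alpha,\mu,d,\delta,p,q$.
\end{theorem}

The Dirichlet problem requires two further assumptions.

\begin{assumption}\label{as:O}
The domain $\Omega$ is bounded and $g\in C(\partial\Omega)$. There are $r_0,\gamma>0$ such that $|B_r(x)\setminus\Omega|\ge\gamma|B_r|$ for $x\in\partial\Omega$ and $r<r_0$.
\end{assumption}

\begin{assumption}\label{as:H}
The function $H$ is continuous in $(\sfu',\sfu'')$ and elliptic in $\sfu''$. If $\sigma=\pm1$ and $\sigma\sfu'_0\ge0$, then
\[
\sigma H(\sfu',0,x)\le\gb(x)|[\sfu']|+K(x).
\]
\end{assumption}

\begin{theorem}\label{th:ex}
Let $d_0<p<q<\infty$. There exist $\theta,\hat\theta,\hat b>0$, depending only on $d,\delta,p,q$, with the following property. Let Assumptions \ref{as:G}, \ref{as:F}, \ref{as:O}, and \ref{as:H} hold, let $K\in L_p(\Omega)$, and suppose that either Assumption \ref{as:b} holds or $\gb\le K_0$. Then \eqref{eq:H} has a solution $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ such that $u=g$ on $\partial\Omega$ and
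\begin{equation}\label{eq:max}
\sup_\Omega|u|\le N\|K\|_{L_p(\Omega)}+\sup_{\partial\Omega}|g|.
\end{equation}
Here $N$ depends only on $d,\delta,p,R_0,\diam\Omega$ and, in the case $\gb\le K_0$, on $K_0$.

If, in addition, $\mu$ and $H$ satisfy the hypotheses of Theorem \ref{th:est} with $\alpha=\mu/2$, and $K\in E_{p,\mu,\loc}(\Omega)$, then $u\in E^2_{p,\mu,\loc}(\Omega)$.
\end{theorem}

\begin{remark}
Case (a) with $q=p\mu$ gives Theorems 2.2 and 2.4 of \cite{Kr21}, and case (b) gives Theorems 2.1 and 2.3 there. Our hypotheses are somewhat weaker. Any $q>p$ is allowed, $u$ is not assumed in advance to lie in a Morrey class, and we do not impose Assumption 2.3 of \cite{Kr21}, namely $|F(\zeta\sfu'',x)|\le\zeta|F(\sfu'',x)|+K(x)$ for $\zeta\in[0,1]$. In \cite[Theorem 2.2]{Kr21} the number $K_0$ is missing from the list of parameters on which $N$ depends. It has to be included, as the solution $\sin(\sqrt{K_0}\,x^1)$ of $\Delta u+K_0u=0$ shows.
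\end{remark}

\begin{remark}\label{rem:bdd}
None of the thresholds for $\hat b$ found below depends on $R_0$ or $K_0$. If $\gb\le K_0$, we may therefore decrease $R_0$ until $K_0R_0\le\hat b$, and then Assumption \ref{as:b} holds. So this assumption is in force from now on, with $d_0<p<q$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Let $P(X)=\max\{\operatorname{tr}(aX):a\in\bS_\delta\}$ be Pucci's function. It is elliptic, subadditive, and positively homogeneous. Every elliptic function $\Phi$ satisfies
\begin{equation}\label{eq:P}
\Phi(X)-\Phi(Y)\le P(X-Y).
\end{equation}

We quote three theorems, all of which are also starting points of \cite{Kr21}. The first is the Aleksandrov estimate without drift; see \cite[Theorem 2.1]{Kr20} and the earlier paper \cite{Es}.

\begin{theorem}\label{th:A}
If $u\in W^2_{d_0,\loc}(B)\cap C(\bar B)$ and $P(D^2u)\ge-f$ in a ball $B$, then $u\le\sup_{\partial B}u+N(d,\delta)r_B^2\|f_+\|_{d_0,B}$ in $B$.
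\end{theorem}

\begin{theorem}\label{th:B}
For $s\in(d_0,\infty)$ there is $\theta=\theta(d,\delta,s)>0$ such that, if Assumption \ref{as:F} holds, $r=r_B\le R_0$, and $u\in W^2_{s,\loc}(B)\cap C(\bar B)$, then
\[
r^2\|D^2u\|_{s,B/2}+r\|Du\|_{s,B/2}\le N(d,\delta,s)\Big(r^2\|F[u]\|_{s,B}+\sup_B|u|\Big).
\]
\end{theorem}

A dilation reduces this to $r=R_0=1$, which is why $N$ is independent of $R_0$. For $s<d$ it is then the case of \cite[Theorem 1.1]{Kr20} without lower order terms, and for $s>d$ it is the interior estimate of \cite[Chapter 10]{Kr18}. The proof in \cite{Kr20} uses $s<d$ only for the drift, so it covers $s=d$ too, as noted in \cite[Section 3]{Kr21}. We need $s=d$ only if $p=d$, which never happens in case (a). For $F=P$ one can take $\bar F=P$, and the estimate holds in balls of any radius.

The third result is \cite[Theorem 10.1.14 and Remark 10.1.15]{Kr18}, in the form used in \cite{Kr21}.

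\begin{theorem}\label{th:C}
For $s\in(d,\infty)$ there are $\theta,\hat\theta>0$, depending only on $d,\delta,s$, such that, if Assumptions \ref{as:G}, \ref{as:F}, and \ref{as:H} hold with bounded $\gb$ and $K$, then in every smooth bounded domain $U$ equation \eqref{eq:H} has a solution in $W^2_{s,\loc}(U)\cap C(\bar U)$ with prescribed continuous boundary values.
\end{theorem}

We also use two classical facts. One is the maximum principle for $W^2_{d,\loc}$-subsolutions of uniformly elliptic equations with bounded coefficients \cite[Theorem 9.1]{GT}. The other is that, for $p>d/2$, a function $u\in W^2_{p,\loc}$ has at almost every point a second order Taylor expansion with coefficients $u,Du,D^2u$ \cite{CZ}.

The singular drift is handled by the following inequality.

\begin{lemma}\label{lem:FP}
If $r_B\le R_0$ and $u\in W^2_p(B)$, then
\[
r_B^2\big\|\gb|Du|\big\|_{p,B}\le N(d,p,q)\,\hat b\,[u]_B.
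\]
\end{lemma}

\begin{proof}
Put $v=|Du|$, dilate $B$ to the unit ball, and map the latter onto the unit cube $Q_0$ by a bi-Lipschitz map. We then have to prove that
\[
\|\gb v\|_{L_p(Q_0)}\le N\hat b\|h\|_{L_p(Q_0)},\qquad h:=|Dv|+v,
\]
knowing that $\ell_Q\|\gb\|_{q,Q}\le N\hat b$ for the dyadic cubes $Q\subset Q_0$. Here $\ell_Q$ is the side of $Q$. Let $\bM$ be the dyadic maximal operator, and let $p',q'$ be the conjugate exponents. Take $\psi\ge0$ and set $\Psi=(\bM(\psi^{q'}))^{1/q'}$. For every dyadic $Q'$, H\"older's inequality gives
\begin{equation}\label{eq:carl}
\sum_{Q\subset Q'}\ell_Q\int_Q\gb\psi=2\ell_{Q'}\int_{Q'}\gb\psi\le N\hat b|Q'|\,\|\psi\|_{q',Q'}\le N\hat b\int_{Q'}\Psi.
\end{equation}
Telescoping the means of $v$ and using Poincar\'e's inequality, we get $v\le N\sum_Q\ell_Qh_QI_Q$ almost everywhere. The maximal cubes $Q'$ with $h_{Q'}>t$ partition $\{\bM h>t\}$, so \eqref{eq:carl} yields
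\[
\int\gb v\psi\le N\int_0^\infty\sum_{Q:\,h_Q>t}\ell_Q\int_Q\gb\psi\,dx\,dt
\le N\hat b\int_0^\infty\int_{\{\bM h>t\}}\Psi\,dx\,dt.
\]
The right-hand side equals $N\hat b\int\Psi\,\bM h$. Since $p>1$ and $p'>q'$, the maximal theorem bounds it by $N\hat b\|h\|_{L_p}\|\psi\|_{L_{p'}}$. Duality finishes the proof.
\end{proof}

\section{Interior estimates}\label{sec:int}

Let Assumption \ref{as:F} hold with $\theta$ so small that Theorem \ref{th:B} applies with $s=p$. Solutions of \eqref{eq:H} satisfy
\begin{equation}\label{eq:ineq}
|F[u]|\le\hat\theta|D^2u|+\gb|Du|+f
\end{equation}
with $f=K+K_0|u|$, and we work with this inequality alone. Set $\varepsilon=\hat\theta+\hat b$. By Lemma \ref{lem:FP}, if $u\in W^2_p(B)$ satisfies \eqref{eq:ineq} in $B$ and $r_B\le R_0$, then
\begin{equation}\label{eq:small}
r_B^2\|F[u]\|_{p,B}\le N\varepsilon[u]_B+r_B^2\|f\|_{p,B}.
\end{equation}

\begin{lemma}\label{lem:cacc}
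There are $\varepsilon_0\in(0,1]$ and $N$, depending only on $d,\delta,p,q$, such that, if $\varepsilon\le\varepsilon_0$, $r_B\le R_0$, and $u\in W^2_p(B)$ satisfies \eqref{eq:ineq} in $B$, then
\[
[u]_{B/2}\le NJ,\qquad J:=\sup_B|u|+r_B^2\|f\|_{p,B}.
\]
\end{lemma}

\begin{proof}
Let $S=\sup\{[u]_{B'}:2B'\subset B\}$. It is finite by Theorem \ref{th:B} and \eqref{eq:mono}, because $F[u]\in L_p(B)$. Take a ball $B'$ of radius $t$ with $2B'\subset B$, and cover it by $N(d)$ balls $B_{t/4}(y)$ with $y\in B'$. Each $B_t(y)$ lies in $B$. Hence Theorem \ref{th:B}, \eqref{eq:small}, and \eqref{eq:mono} give
\[
[u]_{B_{t/4}(y)}\le N\varepsilon[u]_{B_{t/2}(y)}+NJ\le N\varepsilon S+NJ.
\]
Summing over $y$ and taking the supremum over $B'$, we find $S\le N\varepsilon S+NJ$. It remains to require $N\varepsilon_0\le1/2$.
\end{proof}

In the next lemma case (i) is all that is needed for Morrey drift. Case (ii) serves only for bounded drift and $\mu\le1$.

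\begin{lemma}\label{lem:decay}
Let $\alpha\in(0,1)$, $\alpha<\mu<2$, and $R\le R_0$. Let $u\in W^2_p(B_R)$ satisfy \eqref{eq:ineq} in $B_R$, and put $\bar f=\sup_{r\le R}r^\mu\|f\|_{p,B_r}$. Suppose that either

{\rm(i)} $\mu>1$ and $\Pi$ is the set of constants, or

{\rm(ii)} $\gb=0$ and $\Pi$ is the set of affine functions.

\noindent If $\theta\le\theta(\alpha,d,\delta,p)$ and $\varepsilon\le\varepsilon_1$, then for $r\le R/2$
\[
r^{\mu-2}\inf_{l\in\Pi}[u-l]_{B_r}\le NR^{\mu-2}\sup_{B_R}|u|+N\bar f.
\]
Here $\varepsilon_1\in(0,\varepsilon_0]$ and $N$ depend only on $\alpha,\mu,d,\delta,p,q$.
\end{lemma}

\begin{proof}
For $r\le R$ let $\cE(r)=\min_{l\in\Pi}\sup_{B_r}|u-l|$, and let $l_r$ be a minimizer. In both cases $u-l_r$ satisfies \eqref{eq:ineq}. By Lemma \ref{lem:cacc},
\begin{equation}\label{eq:cE}
[u-l_r]_{B_{r/2}}\le N\cE(r)+Nr^{2-\mu}\bar f,
\end{equation}
so it suffices to estimate $e(r):=r^{\mu-2}\cE(r)$.

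Let $s=\max(p,d/\alpha)>d$, and choose $\theta$ so that Theorems \ref{th:B} and \ref{th:C} apply with this $s$ as well. Let $v\in W^2_{s,\loc}(B_{r/2})\cap C(\bar B_{r/2})$ solve $F[v]=0$ with boundary values $u-l_r$. By \eqref{eq:P} and Theorem \ref{th:A} we have $|v|\le\cE(r)$ and
\[
|u-l_r-v|\le Nr^2\|F[u]\|_{p,B_{r/2}}\le N\varepsilon\cE(r)+Nr^{2-\mu}\bar f
\]
in $B_{r/2}$. The last step uses \eqref{eq:small} for $u-l_r$ and \eqref{eq:cE}.

Set $\kappa=1$ in case (i) and $\kappa=2-\alpha$ in case (ii), and let $l\in\Pi$ be the Taylor polynomial of $v$ at the origin of order zero or one, respectively. By Theorem \ref{th:B} and the embedding $W^2_s\subset C^{1,1-\alpha}$, we have $|v-l|\le N\tau^\kappa\cE(r)$ in $B_{\tau r}$ for $\tau\le1/4$. Consequently,
\[
\cE(\tau r)\le N_1(\tau^\kappa+\varepsilon)\cE(r)+Nr^{2-\mu}\bar f
\]
with $N_1$ independent of $\tau$ and $\varepsilon$. Since $\kappa>2-\mu$, we can fix $\tau$ and then $\varepsilon_1$ so that $N_1(\tau^\kappa+\varepsilon_1)\le\tau^{2-\mu}/2$. Then $e(\tau r)\le e(r)/2+N\bar f$ for all $r\le R$. On $[\tau R,R]$ we have $e\le NR^{\mu-2}\sup_{B_R}|u|$, and iteration gives the required bound on $(0,R]$.
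\end{proof}

\begin{proof}[Proof of Theorem \ref{th:est}]
We may assume that $\alpha\le1/2$. Passing to $\rho^{-2}u(\rho x)$ replaces $F(\sfu'',x)$, $\gb(x)$, $K_0$, $K(x)$ with $F(\sfu'',\rho x)$, $\rho\gb(\rho x)$, $\rho^2K_0$, $K(\rho x)$ and preserves the hypotheses. So let $\rho=1$, and put
\[
R=R_0/2,\qquad f=K+K_0|u|,\qquad J=\sup_{B_1}|u|+\|K\|_{E_{p,\mu}(B_1)}.
\]
For $x\in B_{1/3}$ we have $\bar B_R(x)\subset B_1$ and $r^\mu\|f\|_{p,B_r(x)}\le NJ$ for $r\le R$. We claim that
\begin{equation}\label{eq:claim}
r^\mu\big(\|D^2u\|_{p,B_r(x)}+\|Du\|_{p,B_r(x)}\big)\le NJ\quad\text{for }r\le R/4.
\end{equation}
If $\mu>1$, this follows from Lemma \ref{lem:decay}(i) in $B_R(x)$. If $\mu\le1$, we are in case (b). Then Lemma \ref{lem:decay}(i) with $1+\mu/2$ in place of $\mu$ gives $r^{\mu/2}\|Du\|_{p,B_r(x)}\le NJ$ for $r\le R/2$. Now Lemma \ref{lem:decay}(ii) in $B_{R/2}(x)$, with zero drift and free term $f+K_0|Du|$, gives \eqref{eq:claim}.

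Covering $B_{1/3}$ by balls of radius $R/4$, we see from \eqref{eq:claim} that the $L_p(B_{1/3})$-norms of $Du$ and $D^2u$ are at most $NJ$. Since $\mu\le d/p$, this handles the radii $r>R/4$ in the Morrey norms. Thus $u\in E^2_{p,\mu}(B_{1/3})$ and \eqref{eq:est} holds.
\end{proof}

\section{Existence theorem}\label{sec:ex}

In the two lemmas of this section $\gb$ and $f\ge0$ are bounded, but no constant depends on their bounds. The number $\hat b$ is small, depending only on $d,\delta,p,q$, and the constants $N$ in the statements depend only on $d,\delta,p$. Put
\[
\cL u=P(D^2u)+\gb|Du|,\qquad\text{so that}\qquad\cL(u-w)\ge\cL u-\cL w.
\]

\begin{lemma}\label{lem:w}
Let $r=r_B\le R_0$. There is $w\in W^2_{p+d}(B)$ such that
\[
\cL w=-f,\qquad0\le w\le Nr^2\|f\|_{p,B}\quad\text{in }B.
\]
Moreover, if $O\subset B$ is open, $z\in W^2_{d,\loc}(O)\cap C(\bar O)$, $\cL z\ge-f$ in $O$, and $z\le0$ on $\partial O$, then $z\le w$ in $O$.
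\end{lemma}

\begin{proof}
Use Theorem \ref{th:C} with $F=P$ and $s=p+d$ to solve
\[
P(D^2w)=-h,\qquad h:=(\gb|Dw|+f)I_B,
\]
in $2B$ with zero boundary values. Theorem \ref{th:A}, applied to $\pm w$, gives $0\le w\le Nr^2\|h\|_{p,B}$. Then Theorem \ref{th:B} gives $[w]_B\le Nr^2\|h\|_{p,B}$. By Lemma \ref{lem:FP},
\[
\|h\|_{p,B}\le N(d,\delta,p,q)\,\hat b\,\|h\|_{p,B}+\|f\|_{p,B},
\]
so that $\|h\|_{p,B}\le2\|f\|_{p,B}$ for small $\hat b$. The last assertion follows from $\cL(z-w)\ge0$ and the maximum principle.
\end{proof}

It is essential in the next lemma that $\hat b$ does not depend on $\gamma$.

\begin{lemma}\label{lem:growth}
Let $3r\le R_0$, $M\ge0$, $\gamma>0$, and $z\in C(\bar B_{3r})$. Suppose that
\[
z\le M\ \text{ in }B_{3r},\qquad|B_r\cap\{z\le0\}|\ge\gamma|B_r|,
\]
and that in $B_{3r}\cap\{z>0\}$ the function $z$ is of class $W^2_{d,\loc}$ and satisfies $\cL z\ge-f$. Then, with $c=c(d,\delta,p,\gamma)\in(0,1)$,
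\[
z\le(1-c)M+Nr^{2-d/p}\|f\|_{L_p(B_{3r})}\quad\text{in }B_r.
\]
\end{lemma}

\begin{proof}
Take $w$ from Lemma \ref{lem:w} for the ball $B_{3r}$. Then $z-w$ satisfies the hypotheses with $f=0$. So we may assume that $f=0$ and, the case $M=0$ being trivial, that $M=1$. We must show that the nonnegative function $v=1-z$ is at least $c$ in $B_r$.

First we find $\xi,\eta\in(0,1)$, depending only on $d,\delta,p$, such that for all balls $B=B_t(y)\subset B_r$ and all $\lambda\in(0,1]$
\begin{equation}\label{eq:step}
|B\cap\{v\le\lambda\}|\le\eta|B|\quad\Longrightarrow\quad v>\xi\lambda\ \text{ in }2B.
\end{equation}
Let $m=d/\delta^2$ and
\[
\phi(x)=e^{-m|x-y|^2/t^2}-e^{-9m},\qquad2\xi=e^{-4m}-e^{-9m}.
\]
Then $\phi\le1$, $\phi=0$ on $\partial(3B)$, and $\phi>2\xi$ in $2B$. Also $P(-D^2\phi)\le0$ outside $B$, because $4m^2\delta\ge2md/\delta$. On the open set $O=3B\cap\{\lambda\phi>v\}\subset B_{3r}$ we have $v<\lambda$, hence $z>0$ and
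\[
\cL(\lambda\phi-v)\ge\cL z-\lambda\cL(-\phi)\ge-N\lambda\big(t^{-2}I_{B\cap\{v\le\lambda\}}+t^{-1}\gb\big).
\]
Under the hypothesis of \eqref{eq:step}, Lemma \ref{lem:w} in $3B$ yields $\lambda\phi-v\le N\lambda(\eta^{1/p}+\hat b)$ in $O$, and therefore in $3B$. We obtain \eqref{eq:step} by requiring $N(\eta^{1/p}+\hat b)\le\xi$.

Now consider the increasing open sets $\Gamma_j=B_r\cap\{v>\xi^j\}$, $j\ge1$. Each has measure at least $\gamma|B_r|$. Suppose that $\Gamma_{j+1}\ne B_r$. For $x\in\Gamma_{j+1}$ let $B^x$ be the largest of the nested balls $x+t(B_r-x)$, $0<t\le1$, that is contained in $\Gamma_{j+1}$. It corresponds to some $t<1$, and by slightly increasing $t$ we see that $2B^x$ contains a point of $B_r\setminus\Gamma_{j+1}$. By \eqref{eq:step} with $\lambda=\xi^j$ we have $|B^x\setminus\Gamma_j|>\eta|B^x|$. The balls $B^x$ cover $\Gamma_{j+1}$, so Vitali's lemma gives
\[
|\Gamma_{j+1}\setminus\Gamma_j|\ge5^{-d}\eta|\Gamma_{j+1}|\ge5^{-d}\eta\gamma|B_r|.
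\]
This cannot hold for all $j=1,\dots,k$ if $k>5^d/(\eta\gamma)$. Hence $\Gamma_{k+1}=B_r$ for such $k$, and we take $c=\xi^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Extend $g$ continuously to $\bR^d$ without increasing $\sup|g|$. Exhaust $\Omega$ by an increasing sequence of smooth domains $\Omega_n$, and put
\[
A_n=\{\gb+K\le n\},\qquad H_n=F+I_{A_n}G.
\]
Then $H_n$ satisfies Assumptions \ref{as:G} and \ref{as:H} with the bounded functions $\gb I_{A_n}$ and $KI_{A_n}$. Theorem \ref{th:C} with $s=p+d$ provides a solution $u_n$ of $H_n[u_n]=0$ in $\Omega_n$ with $u_n=g$ on $\partial\Omega_n$. Set $u_n=g$ outside $\Omega_n$.

Let $\cL_n$ be the operator $\cL$ with drift $\gb I_{A_n}$, let $K_n=KI_{A_n\cap\Omega}$, and let $\sigma=\pm1$. By \eqref{eq:P} we have $P(\sigma D^2u_n)+\sigma H_n(u_n,Du_n,0,x)\ge0$ in $\Omega_n$, whence
\begin{align}
\cL_n(\sigma u_n)&\ge-K_n&&\text{in }\Omega_n\cap\{\sigma u_n>0\},\label{eq:sub1}\\
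\cL_n(\sigma u_n)&\ge-K_n-K_0|u_n|&&\text{in }\Omega_n.\label{eq:sub2}
\end{align}

\emph{Step 1. The maximum estimate.}
Let $r=R_0/3$ and $k=\lceil r^{-1}\diam\Omega\rceil$. After a translation, $\Omega\subset\{0<x^1<kr\}$. The function $z=\sigma u_n-\sup|g|$ is nonpositive outside $\Omega_n$. Set
\[
M_j=\sup\{z_+(x):x^1\le jr\},
\]
so that $M_0=0$ and $M_k=\sup z_+$. By \eqref{eq:sub1}, Lemma \ref{lem:growth} with $\gamma=1/2$ applies to $z-M_j$ in each ball of radius $r$ centered on $\{x^1=jr\}$. It gives $M_{j+1}-M_j\le(1-c)(M_k-M_j)+N\|K\|_{L_p(\Omega)}$, that is,
\[
c(M_k-M_j)\le M_k-M_{j+1}+N\|K\|_{L_p(\Omega)}.
\]
Descending from $j=k-1$ to $j=0$, we get $M_k\le Nkc^{-k}\|K\|_{L_p(\Omega)}$. Thus every $u_n$ satisfies \eqref{eq:max}.

\emph{Step 2. Compactness.}
Fix $x_0\in\partial\Omega$ and put
\[
\omega(r)=\sup_n\sup_{B_r(x_0)}|u_n-g(x_0)|,\qquad\omega_g(r)=\sup_{B_r(x_0)}|g-g(x_0)|.
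\]
The function $\sigma(u_n-g(x_0))-\omega_g(3r)$ is nonpositive in $B_{3r}(x_0)\setminus\Omega_n$. By Assumption \ref{as:O}, \eqref{eq:sub2}, Step 1, and Lemma \ref{lem:growth}, for small $r$
\[
\omega(r)\le(1-c)\omega(3r)+\omega_g(3r)+Cr^{2-d/p},
\]
where $c>0$ and $C$ do not depend on $r$. As $\omega$ is bounded and monotone, $\omega(0+)=0$. So the $u_n$ are equicontinuous at each boundary point.

By Lemma \ref{lem:cacc}, on each subdomain with closure in $\Omega$ the $u_n$ with large $n$ are bounded in $W^2_p$. Hence they are equicontinuous at interior points too. By the Arzel\`a--Ascoli and Rellich theorems there is $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ such that, along a subsequence, $u_n\to u$ uniformly in $\bar\Omega$ and $Du_n\to Du$ almost everywhere in $\Omega$. This $u$ equals $g$ on $\partial\Omega$ and satisfies \eqref{eq:max}.

\emph{Step 3. The equation.}
For $X\in\bS$ set
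\[
h^X_n(x)=H_n(u_n,Du_n,X,x),\qquad h^X(x)=H(u,Du,X,x).
\]
Then $h^X_n\to h^X$ almost everywhere in $\Omega$. By Assumption \ref{as:G} and Lemma \ref{lem:FP}, the $h^X_n$ with large $n$ are locally bounded in $L_p$. Since $p>d_0$, they converge to $h^X$ in $L_{d_0,\loc}(\Omega)$.

Almost every $x_0\in\Omega$ is a point at which $u$ has its second order Taylor expansion and which is an $L_{d_0}$-Lebesgue point of $h^X$ for all $X$ with rational entries. Fix such an $x_0$ and a rational $X$ for which $\sigma(X-D^2u(x_0))$ is positive definite. Let $\phi$ be the quadratic polynomial with $\phi(x_0)=u(x_0)$, $D\phi(x_0)=Du(x_0)$, and $D^2\phi=X$. There is $\beta>0$ such that $\sigma(u-\phi)\le-\beta r^2$ on $\partial B_r(x_0)$ for all small $r$. By \eqref{eq:P},
\[
P\big(\sigma D^2(u_n-\phi)\big)\ge\sigma\big(H_n[u_n]-h^X_n\big)=-\sigma h^X_n\quad\text{in }\Omega_n.
\]
Apply Theorem \ref{th:A} to $\sigma(u_n-\phi)$ in $B_r(x_0)$ and let $n\to\infty$. At the center we obtain
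\[
0\le-\beta r^2+Nr^2\|(\sigma h^X)_+\|_{d_0,B_r(x_0)}.
\]
Dividing by $r^2$ and letting $r\downarrow0$ gives $\sigma h^X(x_0)>0$. Now let $X\to D^2u(x_0)$ to get $\sigma H[u](x_0)\ge0$. As this holds for both signs, $H[u](x_0)=0$.

The last assertion of the theorem follows by applying Theorem \ref{th:est} to $u$ in small balls with closure in $\Omega$.
\end{proof}

\end{document}
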